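# A short proof of the Benoist–Hulin theorem on harmonic quasi-isometric maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benoist and Hulin proved that every quasi-isometric map, and more generally every weakly coarse embedding, between pinched Hadamard manifolds is within bounded distance of a unique harmonic map. We give a short proof of the whole theorem. A counting argument shows that the heat flow uniformly increases the distance from the map to any point of the target. Existence then follows from the second derivative test at one point, and uniqueness from Gronwall's lemma. The proof uses no harmonic measure estimates, boundary estimates, boundary maps or Gromov–Hausdorff limits. It also applies to sources of bounded geometry with a spectral gap.

## 1. Introduction

A *pinched Hadamard manifold* is a complete simply connected Riemannian manifold of dimension at least 2 whose sectional curvature lies between two negative constants.

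A map $f:X\to Y$, not necessarily continuous, is *coarsely Lipschitz* if $d(f(x),f(x'))\le c\,d(x,x')+c$ for some constant $c$. We call it *regular* if, in addition, there are $r,R,N>0$ such that the preimage of every ball of radius $r$ can be covered by $N$ balls of radius $R$.

**Theorem 1.** *Let $f:X\to Y$ be a regular map between pinched Hadamard manifolds. There is a unique harmonic map $h:X\to Y$ with $\sup_x d(f(x),h(x))<\infty$.*

A *weakly coarse embedding* is a coarsely Lipschitz map for which there are $c_0,C_0>0$ such that $d(f(x),f(x'))\le c_0$ implies $d(x,x')\le C_0$. These maps include all quasi-isometric maps and all coarse embeddings, and they are regular with $N=1$. So Theorem 1 contains both the main theorem of Benoist and Hulin [BH2, Theorem 1.1] and its extension [BH2, Theorem 7.1].

### Previous work

Existence for quasi-isometries was proved for real hyperbolic spaces by Marković [M1, M2] and Lemm–Marković [LM], and for rank one symmetric spaces by Benoist–Hulin [BH1]. Uniqueness in those settings is due to Li–Tam [LT] and Li–Wang [LW].

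The general proof in [BH2] has three parts.

* Existence uses a smoothing with bounded second derivatives, a boundary estimate and an interior estimate. The interior estimate rests on two-sided bounds for the harmonic measure of cones, proved in a separate paper [BH3].
* Uniqueness uses Gromov–Hausdorff limits, harmonic coordinates, and a study of harmonic maps and Jacobi fields for $C^1$ metrics.
* Weakly coarse embeddings require a boundary map, defined outside a set of Hausdorff dimension zero.

Sidler–Wenger [SW] and Tošić [T2] generalized the existence part. They follow the same strategy and also rely on [BH3] to treat quasi-isometric maps.

The simplest approach to existence that we know is due to Riestenberg and Smillie [RS]. Write $P_t=e^{t\Delta}$ for the heat semigroup of $X$, and $d_w=d(w,\cdot)$. They call $f$ *stable* if, for some $T>0$,

$$P_T(d_w\circ f)(x)\ \ge\ d(w,f(x))+1\qquad\text{for all }x\in X,\ w\in Y. \tag{S}$$

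They prove that stable coarsely Lipschitz maps, even into proper CAT(0) spaces, are within bounded distance of harmonic maps. Their tools are the Ptolemy inequality, Bochner's inequality, Green function bounds and a mean value inequality. They deduce a simpler proof of [BH1], and they prove uniqueness when $X$ is cocompact and $Y$ is a symmetric space. Martin and Yao [MY] give a planar version of the existence argument. We know of no proof of uniqueness for general pinched Hadamard manifolds other than that of [BH2].

### What is new

We take the definition (S) from [RS], but we use no result from any of the papers above. The proof consists of three short arguments.

1. **Regular maps are stable** (§3). We count balls and sum two geometric series. Quasi-isometric maps and coarse embeddings are treated at once.
2. **Stability gives existence** (§4). This implication is due to [RS], but the proof is new. We maximize a heat average of $z\mapsto d(f(z),h(x))^2$ instead of $d(f(x),h(x))$. The a priori bound then follows by completing a square at the maximum point. It needs no estimate on the derivative of $h$.
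3. **Stability gives uniqueness** (§5). One pointwise differential inequality and Gronwall's lemma replace the limiting argument of [BH2, §5].

The proof also shows that $X$ need not be negatively curved or simply connected (Theorem 2 in §6).

## 2. Standard tools

Rescaling the metrics, we assume $-b^2\le\sec\le-1$ on $X$ and $Y$. Put $n=\dim X$ and $\kappa=(n-1)b^2$. The letter $C$ denotes constants that may depend on the manifolds and on the given maps defined on $X$, but never on points or on time variables.

**Comparison geometry.** We use the usual Hessian, volume and triangle comparison theorems. In particular, $\exp_w^{-1}:Y\to T_wY$ is 1-Lipschitz, $\operatorname{Hess}(d_w^2/2)(V,V)\ge|V|^2$, and $d^2$ is smooth and convex on $Y\times Y$.

The Busemann function $\beta=\lim_{s\to\infty}(d_{\xi(s)}-s)$ of a unit speed ray $\xi$ in $Y$ is $C^2$ and has unit gradient. Its Hessian vanishes in the direction $\nabla\beta$ and has eigenvalues in $[0,b]$ (see [HI]). Hence

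$$0\le \operatorname{Hess}\beta(V,V)\le b\,|V+t\nabla\beta|^2\qquad\text{for all }V\in TY,\ t\in\mathbb R. \tag{1}$$

By volume comparison, there is $\nu>0$ such that each ball of radius $s$ in $Y$ is covered by $Ce^{\nu s}$ balls of radius $r$. So for a regular map $f$, and all $y\in Y$ and $s\ge0$,

$$f^{-1}(B(y,s))\ \text{ is covered by at most } Ce^{\nu s}\text{ balls of radius }R. \tag{2}$$

In particular, any map within bounded distance of a regular map is regular.

**Harmonic maps.** If $h$ is harmonic and $F$ is a $C^2$ function on the target, then $\Delta(F\circ h)=\sum_i\operatorname{Hess}F(Dh\,e_i,Dh\,e_i)$ for any orthonormal frame $(e_i)$. We use two classical theorems about maps into a Hadamard manifold $Y$.

* *Dirichlet problem* [Ha]. If $\Omega\subset X$ is a bounded smooth domain and $f:X\to Y$ is smooth, there is a continuous map $\overline\Omega\to Y$ that is smooth and harmonic in $\Omega$ and equals $f$ on $\partial\Omega$.
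* *Cheng's estimate* [Ch]. If $h:B(x,1)\to Y$ is harmonic with image in a ball of radius $s$, then $|Dh(x)|\le C(n,\kappa)\,s$.

**The heat semigroup.** Since $\operatorname{Ric}_X\ge-\kappa$, the Brownian motion $B_t$ generated by $\Delta$ exists for all time. Thus $P_tv(x)=\mathbb E_x\,v(B_t)$ is an average with respect to a probability measure [Hs].

**Lemma 1.** *There is $\lambda>0$ such that the following hold for all $t\ge0$ and $x\in X$.*

(a) *For every $k>0$ there is $K=K(k)>0$ with $P_t(e^{kd_x})(x)\le2e^{Kt}$.*

(b) *For every $R>0$ there is $C_R$ with $P_t\mathbf 1_{B(x,R)}\le C_Re^{-\lambda t}$ on $X$.*

(c) *If $v\in C^2(X)$ has polynomial growth and $\Delta v\ge0$, then $P_tv-v=\int_0^tP_s\Delta v\,ds$.*

(d) *If $v\in C^\infty(X)$ has polynomial growth, then $\int_0^tP_sv\,ds$ is smooth, with Laplacian $P_tv-v$.*

(e) *If $v$ is $L$-Lipschitz, then $P_tv$ is $Le^{\kappa t}$-Lipschitz.*

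*Proof.* If $v>0$ and $\Delta v\le Kv$ for a real constant $K$, then $e^{-Kt}v(B_t)$ is a supermartingale by Itô's formula, so $P_tv\le e^{Kt}v$. For $k\ge b$, Laplacian comparison gives

$$\Delta\cosh(kd_x)\le nk^2\cosh(kd_x),\qquad \Delta(\cosh d_x)^{-1/2}\le\Big(\frac34-\frac n2\Big)(\cosh d_x)^{-1/2}.$$

This proves (a), and (b) with $\lambda=1/4$.

For (c), apply Dynkin's formula up to the exit time $\tau$ of a ball, and let the radius tend to infinity. The integral converges monotonically. The variables $v(B_{t\wedge\tau})$ are bounded in $L^2$, by the supermartingale used for (a), so their expectations converge too.

Statement (d) is the heat equation when $v$ has compact support. In general, cut $v$ off outside large balls. By (a), the corresponding solutions converge locally uniformly on $[0,\infty)\times X$. So the heat equation and the claimed identity hold in the sense of distributions, and smoothness follows from parabolic and elliptic regularity.

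Statement (e) is the Bakry–Émery gradient bound for $\operatorname{Ric}\ge-\kappa$. See [vRS] for bounded $v$; the general case follows by truncation. ∎

**Smoothing.** We need no bound on second derivatives, so the usual centre of mass [Ka] suffices.

**Lemma 2.** *Every coarsely Lipschitz map $f:X\to Y$ is within bounded distance of a smooth Lipschitz map.*

*Proof.* Let $(x_i)$ be a maximal 1-separated subset of $X$. Choose smooth functions $\chi_i:X\to[0,1]$, equal to 1 on $B(x_i,1)$ and supported in $B(x_i,2)$, with $|\nabla\chi_i|\le2$. By volume comparison, their supports have bounded overlap. The function

$$Q(x,y)=\tfrac12\sum_i\chi_i(x)\,d(f(x_i),y)^2$$

has Hessian at least 1 in $y$. So it has a unique minimum point $y=\tilde f(x)$, and

$$d(\tilde f(x),f(x))\le|\nabla_yQ(x,f(x))|\le C.$$

The implicit function theorem, applied to $\nabla_yQ=0$, shows that $\tilde f$ is smooth and that

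$$\|D\tilde f(x)\|\le\sum_i|\nabla\chi_i(x)|\,d(f(x_i),\tilde f(x))\le C.\qquad∎$$

## 3. Regular maps are stable

**Proposition 3.** *Let $f:X\to Y$ be regular and $L$-Lipschitz. There are $\varepsilon,C>0$ such that*

$$P_T(d_w\circ f)(x)-d(w,f(x))\ \ge\ \varepsilon T-C$$

*for all $x\in X$, $w\in Y$ and integers $T\ge1$. In particular, $f$ satisfies* (S).

*Proof.* Fix $x$ and $T$. For $y\in Y$ put

$$G(y)=P_T(d_y\circ f)(x)-d(y,f(x)),\qquad u_y=e^{-d_y\circ f}.$$

We show that $G(f(x))\ge\varepsilon T-C$, and then that $G$ has bounded oscillation.

*Step 1: the value at $f(x)$.* For $s\ge0$ we have $u_y\le e^{-s}+\mathbf 1_{f^{-1}(B(y,s))}$. By (2) and Lemma 1(b), $P_tu_y\le e^{-s}+Ce^{\nu s-\lambda t}$. Take $s=\varepsilon t$ with $\varepsilon=\lambda/(1+\nu)$. Then

$$P_tu_y\le Ce^{-\varepsilon t}\qquad\text{for all }y\in Y,\ t\ge0. \tag{3}$$

Jensen's inequality now gives

$$G(f(x))\ge-\log P_Tu_{f(x)}(x)\ge\varepsilon T-C.$$

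*Step 2: decay in $y$.* The triangle inequality gives $u_y\le e^{-d(y,f(x))}e^{Ld_x}$. By Lemma 1(a),

$$P_tu_y(x)\le2e^{Kt-d(y,f(x))}.$$

Put $\sigma=\varepsilon/(2\varepsilon+2K)$. Multiplying the $\sigma$-th power of this bound by the $(1-\sigma)$-th power of (3), we get

$$P_tu_y(x)\le Ce^{-\varepsilon t/2}\,e^{-\sigma d(y,f(x))}. \tag{4}$$

*Step 3: the oscillation of $G$.* Let $q,q'\in Y$ with $d(q,q')\le1$, and put $g=d_q-d_{q'}$. Suppose $d(p,q)\ge2$, and let $\alpha$ be the angle at $p$ between $q$ and $q'$. Comparison with the hyperbolic law of cosines gives

$$\sinh d(p,q)\,\sinh d(p,q')\,(1-\cos\alpha)\le\cosh1.$$

Since $|\nabla g(p)|^2=2(1-\cos\alpha)$, the local Lipschitz constant of $g$ at $p$ is at most $Ce^{-d(p,q)}$. This also holds when $d(p,q)<2$, because $g$ is 2-Lipschitz. Integrating along a geodesic yields

$$|g(p')-g(p)|\le Ce^{-d(p,q)}e^{d(p,p')}\qquad\text{for all }p,p'\in Y.$$

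Hence, for every $z\in X$, Lemma 1(a) gives

$$|(P_1-I)(g\circ f)(z)|\le C\,u_q(z)\,P_1(e^{Ld_z})(z)\le C\,u_q(z).$$

Now $P_T-I=\sum_{j=0}^{T-1}P_j(P_1-I)$. So by (4),

$$|G(q)-G(q')|=|(P_T-I)(g\circ f)(x)|\le C\sum_{j\ge0}P_ju_q(x)\le Ce^{-\sigma d(q,f(x))}.$$

Finally, move from $f(x)$ to $w$ along the geodesic in steps of length 1, the last one possibly shorter. This gives $|G(w)-G(f(x))|\le C\sum_{i\ge0}e^{-\sigma i}\le C$. Together with Step 1, this proves the proposition. ∎

## 4. Existence

**Proposition 4.** *Let $f:X\to Y$ be smooth and $L$-Lipschitz, and suppose that it satisfies* (S). *Let $\Omega\subset X$ be a bounded domain. Let $h:\overline\Omega\to Y$ be continuous, harmonic in $\Omega$, and equal to $f$ on $\partial\Omega$. Then $d(f,h)$ is bounded on $\overline\Omega$ by a constant independent of $\Omega$ and $h$.*

*Proof.* With $T$ as in (S), define an operator $A$ and probability measures $\mu_x$ on $X$ by

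$$Av(x)=\int_X v\,d\mu_x=\frac1T\int_0^TP_tv(x)\,dt.$$

Consider the continuous function

$$\Phi(x)=\int_X d(f(z),h(x))^2\,d\mu_x(z),\qquad x\in\overline\Omega.$$

By Lemma 1(a), $M^2=\sup_x\int d(f(z),f(x))^2\,d\mu_x(z)$ is finite. The triangle inequality in $L^2(\mu_x)$ gives

$$\big|\Phi(x)^{1/2}-d(f(x),h(x))\big|\le M. \tag{5}$$

Let $x_0$ be a maximum point of $\Phi$, and put $w=h(x_0)$ and $\rho=d(w,f(x_0))$. By (5), $d(f,h)\le\rho+2M$ on $\overline\Omega$, so it suffices to bound $\rho$. If $x_0\in\partial\Omega$, then $\rho=0$. Assume therefore that $x_0\in\Omega$.

Write both maps in normal coordinates at $w$:

$$F=\exp_w^{-1}\circ f,\qquad H=\exp_w^{-1}\circ h.$$

They take values in the Euclidean space $T_wY$, and $H(x_0)=0$. The Christoffel symbols vanish at the origin, so the harmonic map equation gives $\Delta H(x_0)=0$. Put

$$\psi(x)=\int_X|F(z)-H(x)|^2\,d\mu_x(z)=A(|F|^2)(x)-2\langle AF(x),H(x)\rangle+|H(x)|^2.$$

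This function is smooth on $\Omega$ by Lemma 1(d). The map $\exp_w^{-1}$ is 1-Lipschitz and preserves distances to $w$, so $\psi\le\Phi$ with equality at $x_0$. Thus $\psi$ also has a maximum at $x_0$. At that point, with Hilbert–Schmidt norms,

$$\begin{aligned}0\ \ge\ \Delta\psi&=\Delta A(|F|^2)-4\langle D(AF),DH\rangle+2|DH|^2\\&\ge\Delta A(|F|^2)-2|D(AF)|^2.\end{aligned}\tag{6}$$

Since $|F|=d_w\circ f$, Lemma 1(d), the Cauchy–Schwarz inequality and (S) give

$$\Delta A(|F|^2)(x_0)=\frac{P_T(|F|^2)(x_0)-\rho^2}{T}\ge\frac{(\rho+1)^2-\rho^2}{T}\ge\frac{2\rho}T.$$

On the other hand, $F$ is $L$-Lipschitz. Applying Lemma 1(e) to $\langle F,e\rangle$ for each unit vector $e$ shows that $AF$ is $Le^{\kappa T}$-Lipschitz. Hence $|D(AF)|^2\le nL^2e^{2\kappa T}$, and (6) yields

$$\rho\le nTL^2e^{2\kappa T}.\qquad∎$$

*Proof of existence in Theorem 1.* By Lemma 2 we may assume that $f$ is smooth and Lipschitz. It is still regular, so it satisfies (S) by Proposition 3.

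Fix $o\in X$, and let $h_j$ solve the Dirichlet problem on $B(o,j)$ with boundary values $f$. By Proposition 4, $d(f,h_j)\le C$ uniformly in $j$. Cheng's estimate and interior elliptic estimates then bound the $h_j$ in $C^{2,\alpha}$ on each compact set. A subsequence converges in $C^2_{\rm loc}$ to a harmonic map $h:X\to Y$ with $d(f,h)\le C$. ∎

## 5. Uniqueness

Let $h_0,h_1$ be harmonic maps within bounded distance of $f$. They are regular, and they are Lipschitz by Cheng's estimate. By Proposition 3, $h_1$ satisfies (S) for some $T$. Letting $w$ tend to infinity along a ray, dominated convergence gives

$$P_T(\beta\circ h_1)\ge\beta\circ h_1+1\qquad\text{for every Busemann function }\beta. \tag{7}$$

Put $\varphi=d(h_0,h_1)$, and suppose for contradiction that $\delta=\sup\varphi>0$. For a Busemann function $\beta$, put

$$v_i=\beta\circ h_i,\qquad \omega=\delta+v_1-v_0.$$

Then $\omega\ge\delta-\varphi\ge0$. The functions $v_0$, $v_1$ and $\varphi^2$ are $C^2$ and have at most linear growth. They are subharmonic, being convex functions of harmonic maps.

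**Lemma 5.** *There is a constant $C$, independent of $\beta$, such that on $X$*

$$\Delta v_1\le C\big(\omega+\Delta(\varphi^2)\big). \tag{8}$$

*Proof.* Fix $z\in X$. Put $\ell=\varphi(z)$ and $V_i=Dh_1(e_i)$, where $(e_i)$ is an orthonormal basis of $T_zX$. The $|V_i|$ are uniformly bounded. If $\ell\le\delta/2$, then $\omega(z)\ge\delta/2$, while $\Delta v_1\le b\sum|V_i|^2\le C$ by (1). So (8) holds in this case.

Suppose $\ell>\delta/2$. Let $\gamma:[0,\ell]\to Y$ be the unit speed geodesic from $h_0(z)$ to $h_1(z)$. Put $e=\gamma'(\ell)$ and $V_i^\perp=V_i-\langle V_i,e\rangle e$. Taking $t=\langle V_i,e\rangle$ in (1) gives

$$\Delta v_1(z)\le b\sum_i\big|V_i^\perp+\langle V_i,e\rangle(e+\nabla\beta)\big|^2\le2b\sum_i|V_i^\perp|^2+C\,|e+\nabla\beta|^2. \tag{9}$$

We bound the first term by a multiple of $\Delta(\varphi^2)$ and the second by a multiple of $\omega$.

*First term.* Let $J_i$ be the normal Jacobi field along $\gamma$ whose end values are the normal components of $Dh_0(e_i)$ and $V_i$. The chain rule for the harmonic map $(h_0,h_1)$ and the second variation of length give, as in [SY],

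$$\Delta\varphi(z)\ge\sum_i\int_0^\ell\big(|J_i'|^2+|J_i|^2\big)\,ds\ge\tanh(\ell)\sum_i|V_i^\perp|^2.$$

The first inequality uses $\sec_Y\le-1$. The second follows by integrating the identity

$$(\tanh(s)|J|^2)'=|J'|^2+|J|^2-|J'-\tanh(s)J|^2.$$

Therefore

$$\Delta(\varphi^2)(z)\ge2\ell\,\Delta\varphi(z)\ge\delta\tanh(\delta/2)\sum_i|V_i^\perp|^2.$$

*Second term.* Put $\theta(s)=1+(\beta\circ\gamma)'(s)=\frac12|\gamma'(s)+\nabla\beta|^2$. By (1) with $t=1$,

$$\theta'=\operatorname{Hess}\beta(\gamma',\gamma')\le2b\,\theta.$$

Hence $\theta(s)\ge e^{-2b\delta}\theta(\ell)$ on $[0,\ell]$, and

$$\omega(z)\ge\ell+v_1(z)-v_0(z)=\int_0^\ell\theta\,ds\ge\frac\delta4\,e^{-2b\delta}\,|e+\nabla\beta|^2.$$

Substituting these two bounds in (9) proves (8). ∎

*Proof of uniqueness in Theorem 1.* Take any $x$ with $\varphi(x)>0$, and put $\eta=\delta-\varphi(x)$. Let $\beta$ be the Busemann function of the ray from $h_0(x)$ through $h_1(x)$. Then $v_0(x)-v_1(x)=\varphi(x)$, so $\omega(x)=\eta$. By Lemma 1(c),

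$$m(t):=P_tv_1(x)-v_1(x)=\int_0^tP_s\Delta v_1(x)\,ds.$$

The same lemma gives $P_sv_0\ge v_0$, so that $P_s\omega(x)\le\eta+m(s)$. It also gives

$$\int_0^tP_s\Delta(\varphi^2)(x)\,ds=P_t(\varphi^2)(x)-\varphi(x)^2\le\delta^2-\varphi(x)^2\le2\delta\eta.$$

Applying $P_s$ to (8) and integrating in $s$, we obtain

$$m(t)\le C(T+2\delta)\eta+C\int_0^tm(s)\,ds\qquad(0\le t\le T).$$

By (7) and Gronwall's lemma,

$$1\le m(T)\le C(T+2\delta)e^{CT}\,\eta.$$

The constants do not depend on $x$, and by the definition of $\delta$ we can make $\eta$ arbitrarily small. This is a contradiction, so $h_0=h_1$. ∎

## 6. More general sources

The negative curvature of $X$ was essential only for Lemma 1(b). The proof therefore gives more.

**Theorem 2.** *Let $X$ be a complete connected Riemannian manifold with Ricci curvature bounded below and $\inf_x\operatorname{vol}B(x,1)>0$. Suppose that the bottom $\lambda_0$ of the $L^2$ spectrum of $-\Delta$ is positive. Then every regular map from $X$ to a pinched Hadamard manifold is within bounded distance of a unique harmonic map.*

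*Proof.* Increase $b$ so that $\operatorname{Ric}_X\ge-(n-1)b^2$. Cheng's estimate, Lemma 2 and Lemma 1(e) need only this bound on $X$.

The inequality $\Delta\cosh(kd_x)\le nk^2\cosh(kd_x)$ holds off the cut locus of $x$. The cut locus contributes a non-increasing term to Itô's formula for $d_x(B_t)$ [Ke]. So parts (a), (c) and (d) of Lemma 1 hold with the same proofs.

For part (b), let $p_t$ be the heat kernel. The Li–Yau bound [LY] gives $p_1(x,x)\le C/\operatorname{vol}B(x,1)\le C$. Thus for $t\ge1$,

$$p_t(x,z)=\big\langle P_{t-1}\,p_{1/2}(x,\cdot),\,p_{1/2}(z,\cdot)\big\rangle_{L^2}\le e^{-\lambda_0(t-1)}\sqrt{p_1(x,x)\,p_1(z,z)}\le Ce^{-\lambda_0t}.$$

Balls of radius $R$ have uniformly bounded volume, so (b) holds with $\lambda=\lambda_0$. The case $t\le1$ is trivial.

Since $\lambda_0>0$, the manifold $X$ is not compact. Sections 3–5 now apply unchanged, with the balls $B(o,j)$ replaced by an exhaustion by bounded smooth domains. ∎

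The spectral gap cannot be dropped. The inclusion of a horosphere $\mathbb R^2\to\mathbb H^3$ is a coarse embedding with logarithmic growth. A harmonic map within bounded distance of it would be unbounded and of sublinear growth, contrary to Cheng's Liouville theorem [Ch].

**Further credit.** The ball count in Step 1 of §3 is a heat kernel counterpart of a covering argument in [BH2, §6]. Step 3 adapts the classical proof that a path escaping at linear speed in negative curvature has a limiting direction; compare [Su]. Making a bounded correction to $d(f,h)$ before applying the maximum principle is an idea used in [T1], where it is credited to Donnelly. There the correction is a function of $x$ alone whose Laplacian dominates the tension field of $f$. The correction in (5) depends on $h(x)$ as well.

## References

[BH1] Y. Benoist, D. Hulin, *Harmonic quasi-isometric maps between rank one symmetric spaces*, Ann. of Math. 185 (2017), 895–917.

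[BH2] Y. Benoist, D. Hulin, *Harmonic quasi-isometric maps II: negatively curved manifolds*, J. Eur. Math. Soc. 23 (2021), 2861–2911; arXiv:1702.04369.

[BH3] Y. Benoist, D. Hulin, *Harmonic measures on negatively curved manifolds*, Ann. Inst. Fourier 69 (2019).

[Ch] S.-Y. Cheng, *Liouville theorem for harmonic maps*, Proc. Sympos. Pure Math. 36 (1980), 147–151.

[Ha] R. Hamilton, *Harmonic Maps of Manifolds with Boundary*, Lecture Notes in Math. 471, Springer, 1975.

[HI] E. Heintze, H.-C. Im Hof, *Geometry of horospheres*, J. Differential Geom. 12 (1977), 481–491.

[Hs] E. P. Hsu, *Stochastic Analysis on Manifolds*, Grad. Stud. Math. 38, Amer. Math. Soc., 2002.

[Ka] H. Karcher, *Riemannian center of mass and mollifier smoothing*, Comm. Pure Appl. Math. 30 (1977), 509–541.

[Ke] W. S. Kendall, *The radial part of Brownian motion on a manifold: a semimartingale property*, Ann. Probab. 15 (1987), 1491–1500.

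[LM] M. Lemm, V. Marković, *Heat flows on hyperbolic spaces*, J. Differential Geom. 108 (2018), 495–529.

[LT] P. Li, L.-F. Tam, *Uniqueness and regularity of proper harmonic maps II*, Indiana Univ. Math. J. 42 (1993), 591–635.

[LW] P. Li, J. Wang, *Harmonic rough isometries into Hadamard space*, Asian J. Math. 2 (1998), 419–442.

[LY] P. Li, S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. 156 (1986), 153–201.

[M1] V. Marković, *Harmonic maps between 3-dimensional hyperbolic spaces*, Invent. Math. 199 (2015), 921–951.

[M2] V. Marković, *Harmonic maps and the Schoen conjecture*, J. Amer. Math. Soc. 30 (2017), 799–817.

[MY] G. Martin, C. Yao, *Integrable distortion I: Weil–Petersson circle homeomorphisms and the Schoen conjecture*, arXiv:2610.25580.

[RS] J. M. Riestenberg, P. Smillie, *Harmonic maps to Hadamard spaces and a universal higher Teichmüller space*, arXiv:2511.11469.

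[Su] D. Sullivan, *The Dirichlet problem at infinity for a negatively curved manifold*, J. Differential Geom. 18 (1983), 723–732.

[SW] H. Sidler, S. Wenger, *Harmonic quasi-isometric maps into Gromov hyperbolic CAT(0)-spaces*, arXiv:1804.06286.

[SY] R. Schoen, S.-T. Yau, *Compact group actions and the topology of manifolds with nonpositive curvature*, Topology 18 (1979), 361–380.

[T1] O. Tošić, *Harmonic projections in negative curvature*, arXiv:2203.02578.

[T2] O. Tošić, *Harmonic projections in negative curvature II: large convex sets*, arXiv:2310.05796.

[vRS] M.-K. von Renesse, K.-T. Sturm, *Transport inequalities, gradient estimates, entropy and Ricci curvature*, Comm. Pure Appl. Math. 58 (2005), 923–940.
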